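\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\zz{\mathbb Z}
\newcommand\qq{\mathbb Q}
\newcommand\rr{\mathbb R}
\newcommand\bm{\mathbf m}
\newcommand\bn{\mathbf n}
\newcommand\bk{\mathbf k}
\newcommand\bp{\mathbf p}
\newcommand\s{\mathfrak s}
\newcommand\cR{\mathcal R}
\newcommand\cB{\mathcal B}
\newcommand\cQ{\mathcal Q}
\newcommand\cD{\mathcal D}
\newcommand\tL{\tilde\Lambda}
\newcommand\spinc{\mathrm{spin}^c}
\newcommand\PFC{\mathrm{PFC}}
\newcommand\PFH{\mathrm{PFH}}
\newcommand\CPb{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem-intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\large\bf Plane Floer Homology, Link Surgery and Short Exact Sequences}
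\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daemi proved that the plane Floer complex of a 3-manifold is chain homotopy equivalent to a cube complex assembled from the surgeries on any framed link. A simpler proof is given, over the integral Novikov ring and with local coefficients. An auxiliary knot reduces the theorem to three kinds of surgery triads whose homology groups form short exact sequences. Apart from the usual blow-up cancellation, the only maps that are evaluated are those of a single 2-handle with a single metric.
\end{abstract}

Plane Floer homology was introduced by Daemi \cite{Da} as an abelian counterpart of instanton homology. Its chain complex $\PFC(Y)$ is a Morse complex of a finite union of tori, so its homology $\PFH(Y)$ is elementary. The interest of the theory lies in the maps that count abelian anti-self-dual connections over families of metrics. They give a spectral sequence starting from odd Khovanov homology, which Spyropoulos, Vidyarthi and Zhang recently used to compute the odd Khovanov invariant of 2-knots \cite{SVZ}.

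That spectral sequence comes from the main theorem of \cite{Da}, which we reprove here. In the statement, $\tL$ is the integral Novikov ring, and a closed 1-manifold $\zeta\subset Y$ specifies a local system of signs.

\begin{theorem-intro}[Daemi]\label{main}
Let $L\subset Y\setminus\zeta$ be a framed link with $l$ components, and let $(Y_\bm,\zeta_\bm)$ be the pairs obtained by surgery on $L$. The maps given by the standard families of metrics on the surgery cobordisms make
\[
\bigoplus_{\bm\in\{0,1\}^l}\PFC(Y_\bm,\zeta_\bm)
\]
a chain complex over $\tL$, and this complex is chain homotopy equivalent to $\PFC(Y,\zeta)$.
\end{theorem-intro}

Modulo 2 the local systems are trivial, and one obtains \cite[Theorem 1]{Da}. The detailed statements of \cite[\S2.2]{Da}, which allow arbitrary cubes, are Corollary \ref{cube} below.

Three consecutive surgeries on a knot form a \emph{triad} $(Y,Y',Y'')$, and their Floer complexes fit into one three-step complex. Theorem \ref{main} follows by a filtration argument once this complex is known to be acyclic. Acyclicity is automatic if
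\begin{equation}\label{ses}
0\longrightarrow \PFH(Y)\xrightarrow{\ f\ }\PFH(Y')\xrightarrow{\ g\ }\PFH(Y'')\longrightarrow0
\end{equation}
is exact. We check exactness directly in three cases, one of them with twisted coefficients. It fails in general: the triad $(\rr P^3,S^3,S^3)$ has ranks $2,1,1$. We therefore add a second knot. The resulting $3\times3$ array of surgeries contains six triads, and if five of them are acyclic, so is the sixth. Two choices of the second knot reduce every triad to the three cases.

The proof in \cite{Da}, which is the only earlier one we know, uses the pentagon of metrics of \cite{KMOS} and the triangle detection lemma of \cite{OS2}; compare \cite{Bl,KM2,Sc}. It attaches three successive handles along a knot, stretches along $S^1\times S^2$, evaluates a one-parameter family on the piece that splits off, replaces that piece by $S^1\times D^3$, and deforms the result to a product. Orientations are followed through all these steps over a whole cube. None of this is needed here.

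Several ingredients are borrowed. The definitions are Daemi's. Section \ref{asd} is standard material that overlaps with \cite[\S1]{Da}; it includes proofs, so that no lemma of that paper is assumed. Complexes with three surgeries on each component go back to \cite{OS2}, their families of metrics to \cite{KMOS,Bl}, and the sign conventions to \cite{KM2}. The short exact sequence in Lemma \ref{definite} is akin to those for lattice cohomology \cite{Gr,Ne}. Twisted surgery sequences appear in \cite{OS1}, and the one in Lemma \ref{primitive} was suggested by the role of theta functions in mirror symmetry for the elliptic curve \cite{PZ}. What appears to be new is the reduction of the theorem to these sequences by an auxiliary knot.

Section \ref{asd} sets up the cobordism maps. Section \ref{surgery} constructs the surgery complexes and proves Theorem \ref{main}.

\section{Abelian Connections and Cobordism Maps}\label{asd}

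Subsection \ref{local} recalls the Floer complex and its coefficients. Subsection \ref{maps} gives the boundary relation for families of metrics and computes the map of a cobordism with $b^+=0$. Closed 3-manifolds are connected and oriented. We write $\PFC$ for the oriented complex, which carries a tilde in \cite{Da}.

\subsection{The Floer Complex and Local Coefficients}\label{local}

The ring $\tL$ consists of the series $\sum a_iu^{q_i}$ with $a_i\in\zz$, $q_i\in\qq$ and $q_i\to\infty$. For a $\spinc$ connection $A$, let $F_A$ be the curvature of its determinant. Put $J(X)=H^1(X;\rr)/H^1(X;\zz)$ for any manifold $X$. The space $\cR(Y)$ of gauge classes of $\spinc$ connections with $F_A=0$ on $Y$ consists of one free $J(Y)$-orbit for each torsion $\spinc$ structure. Let $t(Y)$ be the number of these orbits.

A closed oriented 1-manifold $\zeta\subset Y$ defines a local system $\Gamma_\zeta$ on $\cR(Y)$ with fiber $\zz$. A generator of the fiber at $B$ is a 4-manifold, an oriented surface and a $\spinc$ connection which together bound $(Y,\zeta,B)$. Two generators differ by $(-1)^{(Z\cdot Z-c_1\cdot Z)/2}$, computed for the closed surface $Z$ in the closed 4-manifold that they form. A connection $A$ on a cobordism of pairs $(W,Z)$, with $F_A=0$ on the ends, acts on generators by gluing. The resulting isomorphism $\Gamma(A)$ is homotopy invariant and multiplicative under composition. If $L_S$ is the line bundle dual to a closed surface $S\subset W$, trivialized away from $S$, then
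\begin{equation}\label{twist}
\Gamma(A\otimes L_S)=(-1)^{S\cdot Z}\,\Gamma(A).
\end{equation}
In particular, the monodromy along the loop $h\in H^1(Y;\zz)$ is $(-1)^{h(\zeta)}$.

The complex $(\PFC(Y,\zeta),\partial)$ is the Morse complex of a Morse--Smale function on $\cR(Y)$ with coefficients in $\Gamma_\zeta\otimes\tL$. A generator $\alpha$ is oriented by the tangent space $V_\alpha$ of its stable manifold, so
\[
\PFH(Y,\zeta)=H^*(\cR(Y);\Gamma_\zeta)\otimes\tL .
\]
We often omit $\zeta$ and $Z$ from the notation.

We shall once use a further twist of a familiar kind (see, for example, \cite[\S2.2]{QY}). Let $\tL_z$ be the Novikov ring with coefficients $a_i\in\zz[z^{\pm1}]$. A framed knot $\xi\subset Y$ trivializes $TY$ along itself, so holonomy along $\xi$ is a map $\cR(Y)\to S^1$. Pull back the local system on $S^1$ with monodromy $z$, and tensor it with $\Gamma_\zeta$. On a cobordism containing a product $\rr\times\xi$, a connection gives a path of holonomies, which defines the transport. The monodromy along $h$ gains a factor $z^{h(\xi)}$, and \eqref{twist} gains a factor $z^{\pm S\cdot(\rr\times\xi)}$. Everything in this section holds equally over $\tL_z$, and setting $z=1$ removes the twist.

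\subsection{Cobordism Maps}\label{maps}

Give a cobordism $W:Y\to Y'$ cylindrical ends. A \emph{family of metrics} is parametrized by a compact oriented manifold with corners $G$, which for us is always contractible. Near a face, the metrics have necks $[-T,T]\times\Sigma$ along disjoint connected hypersurfaces $\Sigma$, and the numbers $1/T$ are the normal coordinates. The face itself is a product of families on the pieces. Each of our cuts $\Sigma$ either separates $Y$ from $Y'$ or is a sphere bounding a punctured $\CPb$.

A \emph{perturbation} is a smooth family $\eta$ of 2-forms supported away from the ends and necks, given on each face by perturbations of the pieces. We consider gauge classes of solutions of
\[
F_A^+=i\eta^+,\qquad F_A\in L^2,
\]
for metrics in $G$. Over a face, a solution is a collection of solutions on the pieces whose limits agree at the cuts. The \emph{energy} of a solution is $e(A)=-c_1^2$, which lies in a discrete subset of $\qq$.

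Enlarge $G$ by an external collar $[0,\infty)$ on each codimension one face, and by products of these at the corners. At collar parameter $s$, require the two limits at the cut to be joined by a downward gradient segment of duration $s$. Let $M_G(\alpha,\beta)$ be the space of these configurations whose incoming limit is in the unstable manifold of $\alpha$ and whose outgoing limit is in the stable manifold of $\beta$. The perturbations are \emph{regular} if every stratum of these spaces, including the strata where gradient lines are broken, is cut out transversely.

Let $\cD_W$ be the gauge-fixed linearized operator with the outgoing limit held fixed. It depends on neither the connection nor the $\spinc$ structure. Its index, as a virtual vector space, is additive under composition \cite[\S3.3]{Do}. A \emph{homology orientation} is an orientation of this index. The dimension and orientation of $M_G(\alpha,\beta)$ are those of
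\begin{equation}\label{orient}
-V_\alpha+\ind\cD_W+V_\beta+TG.
\end{equation}
Parametrized gradient lines are oriented by $-V_\alpha+V_\beta$, and unparametrized ones by putting forward translation first. Counting the zero-dimensional spaces defines
\[
f_G(\alpha)=\sum_\beta\ \sum_{A\in M_G(\alpha,\beta)}\pm\, u^{e(A)}\,\Gamma(A)\,\beta .
\]

\begin{proposition}\label{stokes}
Regular perturbations exist, and can be chosen one piece at a time without changing earlier regular choices. For such perturbations $f_G$ is defined over $\tL$, and
\begin{equation}\label{boundary}
\sum_{G'}f_{G'}=\partial f_G-(-1)^{\dim G}f_G\,\partial ,
\end{equation}
where $G'$ runs over the codimension one faces with their boundary orientations. If the cut of $G'=G_1\times G_2$ separates $Y$ from $Y'$, then $f_{G'}$ for the product orientation means $(-1)^{\dim G_1\dim G_2}f_{G_2}f_{G_1}$. If the cut splits off a $\CPb$, then $f_{G'}$ is defined by the same count as $f_G$.
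\end{proposition}

\begin{proof}
We use the fiber product method of \cite[\S\S18--19]{KM1}, which is explicit for a linear equation. On a neck, the harmonic part of $F_A|_{\{t\}\times\Sigma}$ is independent of $t$. If $\|F_A\|_{L^2}$ is bounded and $T$ is large, the $\spinc$ structure on $\Sigma$ is therefore torsion. Separation of variables then parametrizes the solutions on the neck, modulo gauge, as
\begin{equation}\label{neck}
B+e^{-(T+t)\Delta}x+e^{-(T-t)\Delta}y .
\end{equation}
Here $B\in\cR(\Sigma)$, the coexact forms $x$ and $y$ lie in the two spectral halves of $*d$, and $\Delta=|{*d}|>0$. The ends are described in the same way with one exponential. The values of \eqref{neck} at $t=\pm T$ are smooth functions of $(B,x,y,1/T)$. This remains true at $1/T=0$, where they describe a broken solution. Matching them with solutions on the compact pieces is an Atiyah--Patodi--Singer boundary problem up to compact terms, and so is Fredholm \cite{APS}. The implicit function theorem thus gives a collar neighborhood of every regular broken solution.

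Next, $\|F_A\|^2=4\pi^2e(A)+2\|\eta^+\|^2$. Near each compact piece, an upper bound on the energy therefore leaves finitely many $\spinc$ structures, and Hodge theory and elliptic estimates give convergent subsequences modulo gauge. By \eqref{neck}, convergence extends over the necks and ends. So the solutions over $G$ with energy at most a given number form a compact space.

With the limits held fixed, a cokernel element of $d^+$ is a closed self-dual form. By unique continuation it is zero if it vanishes on an open set. Hence, when $\eta$ varies over the interior of a family, the universal moduli space is regular and its limit maps are jointly submersive. By the Sard--Smale theorem, a generic extension of $\eta$ from the boundary is regular and is transverse to the countably many strata formed from gradient lines and previously treated pieces. Induction on dimension proves the first claim.

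The spaces of finite, half-infinite and infinite gradient lines are compactified to manifolds with corners by adding broken lines \cite{We}. So, with bounded energy, a zero-dimensional $M_G(\alpha,\beta)$ is finite, and a one-dimensional one is a 1-manifold with three kinds of ends. A gradient line breaks off at $Y$, or one breaks off at $Y'$, or a collar parameter tends to infinity. These ends are counted by $f_G\partial$, $\partial f_G$ and the $f_{G'}$. Moving the outward direction to the front of \eqref{orient} gives them the signs $-1$, $(-1)^{\dim G}$ and $(-1)^{\dim G-1}$. For a product face, moving $TG_1$ past the first three summands of \eqref{orient} for the second piece, of total rank $-\dim G_2$, gives $(-1)^{\dim G_1\dim G_2}$. The weight $u^{e(A)}\Gamma(A)$ is locally constant and multiplicative, so \eqref{boundary} follows.
\end{proof}

\begin{lemma}\label{orbit}
Fix one metric on $W$, and suppose that $b^+(W)=0$. For each $\spinc$ structure $\s$ that is torsion on the ends, the solutions form one regular free orbit of $J(W)$. If $r,r'$ denote the limit maps of this orbit, the map on homology is
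\[
\PFH(W)=\sum_\s u^{-c_1(\s)^2}\;r'_!\circ\Gamma\circ r^* .
\]
One orientation of $J(W)$ serves for all $\s$. Each term can be computed from the orbit of any connection on $\s$ with $F_A=0$ on the ends.
\end{lemma}

We suppress a sign depending only on the degree, since it affects neither kernels nor images.

\begin{proof}
Consider $d^+$ on 1-forms that converge exponentially to harmonic forms on the ends. A cokernel element is a closed self-dual form, asymptotic on each end to $dt\wedge\omega+*\omega$ with $\omega$ harmonic. Pairing it with $d^+$ of a form with limit $\omega$ gives $\omega=0$, so it is in $L^2$. The $L^2$ harmonic forms are identified with the image of $H^*_c(W)\to H^*(W)$ \cite[Proposition 4.9]{APS}. As $b^+(W)=0$, the operator $d^+$ is onto. If $d^+a=0$, then $\|da\|^2=-\int da\wedge da=0$. This proves the first claim.

The count defining the map is now the Morse-theoretic definition of $r'_!\,\Gamma\,r^*$, and \eqref{orient} does not involve $\s$. The last claim holds because the connections on $\s$ whose determinants are asymptotically flat form a connected space.
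\end{proof}

\section{Link Surgery Complexes}\label{surgery}

In subsection \ref{families} we put families of metrics on the cobordisms with at most two handles along each component of a link. In subsection \ref{triangles} we assemble their maps into complexes and prove that the complexes containing a triad are acyclic.

\subsection{Framed Links and Boxes of Surgeries}\label{families}

Let $L\subset Y\setminus\zeta$ have components $K_i$, with framings $\lambda_i$ and right-handed meridians $\mu_i$. For $\bm\in\zz^l$, the manifold $Y_\bm$ is obtained by filling the $i^{\rm th}$ boundary torus of the link exterior along $\mu_i$, $\lambda_i-\mu_i$ or $\lambda_i$, according as $m_i\equiv2,1$ or $0$ mod 3. (The meridians in \cite{Da} have the opposite orientation, so the second filling is called 1-surgery there.) We use the product order on $\zz^l$ and write $|\bm|=\sum m_i$.

Lowering $m_i$ by one attaches a 2-handle along the core of the $i^{\rm th}$ solid torus. This gives cobordisms $W_\bm^\bn:Y_\bm\to Y_\bn$ for $\bm\ge\bn$. Of two successive handles on one component, the second is attached along a $(-1)$-framed meridian of the attaching circle of the first. The cocore of the first and the core disc of the second thus form a sphere $E$ with $E\cdot E=-1$.

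For each $i$, declare one residue class mod 3 to be \emph{marked}. Theorem \ref{main} uses the class of $0$, but we allow any choice. Let $\zeta_\bm$ be the union of $\zeta$ and the cores of the solid tori for which $m_i$ is marked. The surface $Z\subset W_\bm^\bn$ consists of the cylinders on these curves, capped by the cocore of any handle that creates a marked core and by the core disc of any handle that removes one. Within two successive handles, $Z$ is either $E$ or a disc meeting $E$ once. In either case
\begin{equation}\label{odd}
Z\cdot E\equiv1\pmod 2 .
\end{equation}

A \emph{box} $\cB\subset\zz^l$ is a product of integer intervals, its \emph{sides}, each with at most three points. It is a \emph{cube} if each side has at most two points.

Fix a metric on the link exterior and extend it over each filling. Give each handle a metric that agrees with the product metric outside a compact subset of $\rr\times(\text{open solid torus})$, so that the handle can be inserted at any time. For $\bm>\bn$ in a box, assign a real parameter to each of the $N=|\bm-\bn|$ handles of $W_\bm^\bn$. A handle that is alone on its component is inserted at the time given by its parameter. Two successive handles with parameters $t,t'$ are inserted at these times if $t'-t\gg0$. If $t'-t\ll0$, they are inserted together at time $(t+t')/2$, with a neck of length $|t'-t|$ along the 3-sphere surrounding $E$. In between we interpolate, compatibly with translation.

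Divide the parameter space $\rr^N$ by simultaneous translation, and compactify by allowing the necks along the $Y_\bk$ and the 3-spheres to become infinite. The result is a family $G_\bm^\bn$ of dimension $N-1$. Its codimension one faces are:
\begin{itemize}
\item $G_\bm^\bk\times G_\bk^\bn$, for $\bm>\bk>\bn$;
\item one face on which a $\CPb$ splits off, for each $i$ with $m_i-n_i=2$.
\end{itemize}
For a cube, these are the families that define the complex in \cite{Da}. The orientation rules below are also the ones used there.

\begin{lemma}\label{signs}
In a box, the $W_\bm^\bn$ have homology orientations compatible with composition. The $G_\bm^\bn$ can be oriented so that the boundary orientation of $G_\bm^\bk\times G_\bk^\bn$ is $(-1)^{\dim G_\bm^\bk\dim G_\bk^\bn+|\bn|}$ times the product orientation.
\end{lemma}

\begin{proof}
Let $\bp$ be the top vertex. Choose homology orientations of the $W_\bp^\bm$ freely for $\bm<\bp$, and determine the others from $W_\bp^\bn=W_\bp^\bm\cup W_\bm^\bn$. They are compatible by associativity. The same recipe orients the spaces $\rr^N$ compatibly with direct sums. Orient $G_\bm^\bn$ by putting the translation vector first.

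Suppose that the two factors of a face have $N'$ and $N''$ handles and translation vectors $v'$ and $v''$. The outward normal is $v''-v'$, and $(v'+v'')\wedge(v''-v')=2v'\wedge v''$. So the boundary and product orientations differ by $(-1)^{N'-1}$. Now multiply the orientation of each $G_\bm^\bn$ by $(-1)^{N(N-1)/2+|\bm|}$. The exponent becomes $N'-1+N'N''+|\bk|\equiv(N'-1)(N''-1)+|\bn|$ mod 2.
\end{proof}

\subsection{Exact Triangles}\label{triangles}

Choose Morse--Smale functions and regular perturbations for a box $\cB$. By Proposition \ref{stokes}, choices already made on disjoint sub-boxes can be kept. Set
\[
C(\cB)=\bigoplus_{\bm\in\cB}\PFC(Y_\bm,\zeta_\bm),\qquad
D=\sum_{\bm}(-1)^{|\bm|+1}\partial_\bm+\sum_{\bm>\bn}f_{G_\bm^\bn}.
\]

The faces on which a $\CPb$ splits off contribute nothing to \eqref{boundary}. Indeed, by Lemma \ref{orbit} that piece carries one solution for each odd value of $c_1\cdot E$. Changing $2k+1$ to $-2k-1$ preserves the energy and the orientation \eqref{orient}. It amounts to tensoring with $L_E^{2k+1}$, so it reverses $\Gamma(A)$ by \eqref{twist} and \eqref{odd}. Given Lemma \ref{signs}, the remaining terms of \eqref{boundary} say exactly that $D^2=0$. The same holds after twisting by a knot $\xi$ in the link exterior, because $E$ misses $\rr\times\xi$.

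Two systems of orientations as in Lemma \ref{signs} change the maps by signs satisfying $\epsilon(\bm,\bn)=\epsilon(\bp,\bm)\epsilon(\bp,\bn)$, so they give isomorphic complexes. Give a generator $\alpha$ at the vertex $\bm$ the degree $|\bm|-\dim V_\alpha-\ind\cD_{W_\bp^\bm}$. By \eqref{orient}, $D$ has degree $-1$. Thus $C(\cB)$ is a bounded complex of free modules, and it is contractible whenever it is acyclic.

\begin{theorem}\label{acyclic}
If some side of $\cB$ has three points, then $C(\cB)$ is acyclic.
\end{theorem}

\begin{corollary}\label{cube}
{\rm(i)} For a cube $\cQ\subset\zz^{l-1}$ and $j\in\zz$, the complex $C(\{j\}\times\cQ)$ is chain homotopy equivalent to the mapping cone $C(\{j-1,j-2\}\times\cQ)$.

{\rm(ii)} For a cube $\cQ\subset\zz^l$ with top vertex $\bm$ and bottom vertex $\bn$, the complex $C(\cQ)$ is chain homotopy equivalent to $\PFC(Y_{2\bm-\bn},\zeta_{2\bm-\bn})$.
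\end{corollary}

\begin{proof}
Up to sign conventions, $C(\{j,j-1,j-2\}\times\cQ)$ is the cone of a chain map between the two complexes in (i). The cone is contractible, so this map is a homotopy equivalence. For (ii), apply (i) in each coordinate with $m_i>n_i$.
\end{proof}

Theorem \ref{main} is the case $\cQ=\{0,1\}^l$ of (ii). It remains to prove Theorem \ref{acyclic}.

A \emph{triad} is a box with $l=1$ and three points, with any marking and any auxiliary choices. We list its manifolds $(Y,Y',Y'')$ in the order of the cobordisms, and call it acyclic if its complex is. The \emph{core} of a term is the core of its filling solid torus.

\begin{lemma}\label{algebra}
{\rm(i)} A triad is acyclic if, in \eqref{ses}, $f$ is injective, $g$ is surjective, and $\coker f$ and $\PFH(Y'')$ are isomorphic finitely generated $\tL$-modules.

{\rm(ii)} Divide a box into the triads parallel to one side with three points. If they are all acyclic, so is the box. If the box and all but one of the triads are acyclic, so is the remaining triad.
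\end{lemma}

\begin{proof}
Since $D^2=0$, we have $gf=0$, and $g$ induces a surjection $\coker f\to\PFH(Y'')$. A surjective endomorphism of a finitely generated module over a commutative ring is injective \cite[Theorem 2.4]{Ma}. Hence \eqref{ses} is exact. It is the first page of the spectral sequence of the three-step filtration, which proves (i). In (ii), the complexes of the triads are, up to sign, the successive quotients of a finite filtration of $C(\cB)$. Both claims follow from the long exact sequences of this filtration.
\end{proof}

A rationally null-homologous framed knot $K\subset Y$ has a self-linking number $a\in\qq$, and we write $Y_a$ for the surgery. The triads of $K$ consist of three consecutive terms of the periodic sequence $\dots,Y,Y_a,Y_{a+1},Y,\dots$. Suppose that we do surgery on another rationally null-homologous knot, with self-linking number $c$ and linking number $b\ne0$ with $K$. The standard rule for the effect on $K$ is
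\begin{equation}\label{linking}
a\longmapsto a-b^2/c\quad\text{if }c\ne0;\qquad K\text{ acquires infinite order in }H_1\quad\text{if }c=0.
\end{equation}

\begin{lemma}\label{definite}
The triad $(Y,Y_a,Y_{a+1})$ is acyclic if $a<-1$. The triad $(Y_a,Y_{a+1},Y)$ is acyclic if $a>0$.
\end{lemma}

\begin{proof}
First consider one handle $W:Y\to Y_a$ with $a<0$. Capping off its core disc gives a class $S\in H_2(W;\qq)$ with $S\cdot S=a$, so $b^+(W)=0$. The attaching circle and its dual knot are both rationally null-homologous. Hence both ends have the same $H^1$ as $W$, and the same $H_2$ as the knot exterior. Each component of $\cR(Y)$ or $\cR(Y_a)$ therefore contributes the same module $P$ to $\PFH$. Each orbit in Lemma \ref{orbit} is the graph of a translation between two components, and acts on $P$ by $\pm1$.

Let $\mathcal S$ be the set of $\spinc$ structures on $W$ that are torsion on one end, equivalently on both. Define $\kappa:\mathcal S\to\qq$ by $\kappa(\s)=\frac12c_1(\s)\cdot S$. Then $\PFH(W)$ is given by a matrix over $\tL$, in which $\s$ contributes
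\[
\pm\,u^{4\kappa(\s)^2/|a|}
\]
to the entry in column $\s|_Y$ and row $\s|_{Y_a}$. By the exact sequences of $(W,Y)$ and $(W,Y_a)$, the elements of $\mathcal S$ in any given column form one orbit of the class dual to the cocore. Those in any given row form one orbit of the class dual to the core disc. So $\kappa$ runs through an arithmetic progression of step $1$ in each column, and of step $|a|$ in each row. Counting the elements of $\mathcal S$ with $\kappa$ in a long interval gives $t(Y_a)=|a|\,t(Y)$.

Suppose that $|a|>1$. The elements with $-\frac12\le\kappa<\frac12$ lie one in each column, and in distinct rows. Each gives a term of least order in its column. The only possible tie is with an element with $\kappa=\frac12$, which lies in none of these rows because $|a|>1$. Take the square submatrix formed by these rows, and divide each column by its least power of $u$. The result is a diagonal matrix of signs plus terms of positive order, so it is invertible over $\tL$. Thus $\PFH(W)$ is injective, with cokernel $P^{\,t(Y_a)-t(Y)}$. If $|a|<1$, exchange rows and columns and use $-|a|/2\le\kappa<|a|/2$. The same argument shows that $\PFH(W)$ is surjective.

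By \eqref{linking}, the handle $Y_a\to Y_{a+1}$ is attached with self-linking number $-1-1/a$. If $a<-1$, this lies in $(-1,0)$. So $f$ is injective, $g$ is surjective, and
\[
t(Y_{a+1})=|a+1|\,t(Y)=t(Y_a)-t(Y).
\]
Lemma \ref{algebra}(i) gives the first claim. If $a>0$, then $-1-1/a<-1$, so the second claim is the first one with $Y_a$ in place of $Y$.
\end{proof}

\begin{lemma}\label{primitive}
Let $(X,\zeta_X)$ be a term of a triad, and suppose that some $h\in H^1(X;\zz)$ takes the value $1$ on its core. The triad is acyclic in each of the following cases:
\begin{itemize}
\item[\rm(i)] $X$ is the middle term and $h(\zeta_X)$ is even;
\item[\rm(ii)] $X$ is the last term.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the exterior of the core, and $\xi\subset M$ a parallel copy of the core. Represent $h$ by a surface meeting the core once. Its part $S_0$ in $M$ is bounded by the filling slope of $X$, and $S_0\cdot\xi=1$.

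Let $W$ be either handle cobordism adjacent to $X$ in the periodic sequence, and let $X'$ be its other end. The core of $X'$ is isotopic to $\partial S_0$, so
\[
H_1(X')=H_1(W)=H_1(X)/\zz\xi ,
\]
and $\zz\xi$ is a free direct summand of $H_1(X)$. Hence $J(X)=J\times S^1$, where $J=J(W)=J(X')$ and the circle is generated by $h$. The torsion subgroups of $H^2(X')$, $H^2(W)$ and $H^2(X)$ also agree. Since $h$ maps to a generator of $H^2(W,X)$, restriction $H^2(W)\to H^2(X)$ is an isomorphism. Thus $b^+(W)=0$, only torsion $\spinc$ structures on $W$ contribute, and they correspond bijectively to those on either end.

By Lemma \ref{orbit}, $\PFH(W)$ is a direct sum of copies of $i_!$ if $W$ ends at $X$, and of $i^*$ if $W$ starts at $X$. Here $i:J\to J\times S^1$ is the inclusion of a fiber. Let $P$ be the cohomology of the fiber with our local coefficients, and $\rho$ the monodromy along $h$. These maps appear in the Wang exact sequence
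\begin{equation}\label{wang}
P\xrightarrow{1-\rho}P\xrightarrow{\ i_!\ }H^*(J\times S^1)\xrightarrow{\ i^*\ }P\xrightarrow{1-\rho}P .
\end{equation}
In case (i), $\rho=1$, so \eqref{wang} shows that \eqref{ses} is exact.

In case (ii), twist the whole triad by $\xi$. The twist is trivial on $J$, so $P=H\otimes\tL_z$ for a finitely generated abelian group $H$, and $\rho=\pm z$. Multiplication by $1\pm z$ on $P$ is injective, with cokernel $H\otimes\tL$. By \eqref{wang}, $g$ is surjective and $\PFH(X)\cong(H\otimes\tL)^{t(X)}$.

The triad has the form $(Y,Y_{-1},Y_0)$ for a knot with Seifert surface $S_0$. In the first cobordism, $S_0$ closes up to a surface $S$ with $S\cdot S=-1$ and $S\cdot(\rr\times\xi)=\pm1$. The kernel of restriction of $H^2$ to either end is cyclic. It contains the class dual to $S$, which generates it because $S\cdot S=-1$. So the $\spinc$ structures with a given restriction to either end form one orbit under $L_S$. By Lemma \ref{orbit} and the twisted form of \eqref{twist}, $f$ is a direct sum of $t(X)$ isomorphisms $P\to P$, each multiplied by
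\[
\sum_{k\in\zz}w^k\,u^{(2k+1)^2}
=(1+w)\sum_{k\ge0}\frac{w^k+w^{-k-1}}{1+w}\;u^{(2k+1)^2},
\qquad w=\pm z^{\pm1}.
\]
The last sum has Laurent polynomial coefficients and leading term $w^{-1}u$, so it is a unit of $\tL_z$. Therefore $f$ is injective, with cokernel $(H\otimes\tL)^{t(X)}$. By Lemma \ref{algebra}(i) the twisted complex is acyclic, hence contractible. It stays contractible when we set $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
By Lemma \ref{algebra}(ii), it is enough to treat a single triad. Let $K$ be its knot and $M$ the exterior of $K$. Take a framed knot $K'\subset M\setminus\zeta$, and use the triad of $K'$ whose last term is the trivial surgery. Mark its first or middle term. The link $K\cup K'$ then gives a $3\times3$ box with three $K$-triads and three $K'$-triads. The last $K$-triad is the given one, and we keep its metrics, Morse functions and perturbations. By Lemma \ref{algebra}(ii), applied once in each direction, \emph{the given triad is acyclic if the other five are}.

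\medskip\noindent
\emph{Case 1: the core of the last term has infinite order in homology.} Some closed surface has nonzero intersection number with this core, so the last filling slope is torsion in $H_1(M)$. The triad is therefore $(Y,Y_{-1},Y_0)$ for a rationally null-homologous knot $K\subset Y$. The meridian of $K$ is parallel to the core of $Y_0$, so it is nonzero in
\[
H_1(M)/\text{torsion}=H_1(Y_0)/\text{torsion}.
\]
Write it as $q$ times a primitive class, and represent that class by $K'$. In $Y$, the knot $K'$ is rationally null-homologous and has linking number $b=1/q$ with $K$. Frame it with self-linking number $c>0$.

By \eqref{linking}, the $K'$-triads in $Y$ and $Y_{-1}$ have the form $(X_{a'},X_{a'+1},X)$, with $a'=c$ and $a'=c+b^2$. The first two $K$-triads have the form $(X,X_{a'},X_{a'+1})$, with $a'=-1-b^2/c$ and $a'=-1-b^2/(c+1)$. These four are acyclic by Lemma \ref{definite}. The $K'$-triad in $Y_0$ is acyclic by Lemma \ref{primitive}(ii). This settles Case 1.

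\medskip\noindent
\emph{Case 2: the core of the last term is rationally null-homologous.} The triad is $(Y_a,Y_{a+1},Y)$ for some $a\in\qq$. Choose an integer $b$ with $b^2>|a|$. Let $K'$ be a $(-1)$-framed unknot in $Y$ with linking number $b$ with $K$.

The first $K$-triad has $a$ replaced by $a+b^2>0$, so Lemma \ref{definite} applies. The second comes from $0$-surgery on $K'$, so it falls under Case 1 by \eqref{linking}. The $K'$-triad in $Y$ is $(Y,\,Y\#(S^1\times S^2),\,Y)$. Let $h$ be dual to the new 2-sphere. Moving the mark of $K'$ from the first term to the middle term $X$ changes $h(\zeta_X)$ by one. We choose the mark that makes it even, and Lemma \ref{primitive}(i) applies.

There remain the $K'$-triads in $Y_x$, for $x=a$ and $x=a+1$. If $x=0$, Case 1 applies by \eqref{linking}. Otherwise the triad has the form $(X_{a'},X_{a'+1},X)$ with
\[
a'=-1-b^2/x .
\]
If $x<0$, then $|x|\le|a|<b^2$, so $a'>0$ and Lemma \ref{definite} applies. This settles Case 2 for all triads with $a\le-1$, since then $x\le0$. If $x>0$, then $a'<-1$, which is in the range just settled. So Case 2 holds for every $a$.
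\end{proof}

\begin{remark}
The equivalence in Corollary \ref{cube}(i) is defined by the same families as the one in \cite{Da}. Our proof shows that it has a homotopy inverse without giving a geometric formula for one. Daemi uses such a formula in his later theorem on the filtered invariance of a link invariant, which is not treated here.
\end{remark}

\end{document}
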